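\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[text={16.5cm,22.5cm}]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\mathsf{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the convexity of holomorphic level sets]
{A short proof of the hyperbolic convexity of holomorphic level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 30C80, 30F45; secondary 52A55}

\begin{abstract}
Let $f$ be a holomorphic self-map of the unit disk $\UD$ and let $k_\UD$ be the
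Poincar\'e distance. We show that $u=\cosh k_\UD(f(\cdot),w)$ satisfies $u''\le u$ along
every geodesic. This inequality gives a short, self-contained proof of the theorems of
Solynin (2007) and of Efraimidis and Gumenyuk (2026) on the hyperbolic convexity of the sets
$\{k_\UD(z,z_0)-k_\UD(f(z),w_0)<\mu\}$, $\mu\le0$, and
$\{1-|f(z)|^2<\lambda(1-|z|^2)\}$, $\lambda\ge1$, strict convexity included.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

With a holomorphic self-map $f$ of the unit disk $\UD$ and two points $z_0,w_0\in\UD$,
Efraimidis and Gumenyuk~\cite{EG} associate the sets
\begin{align*}
 \mathcal D_\mu(f)&:=\big\{z\in\UD\colon k_\UD(z,z_0)-k_\UD(f(z),w_0)<\mu\big\},
   && \mu\in\R,\\
 \Omega_\lambda(f)&:=\big\{z\in\UD\colon 1-|f(z)|^2<\lambda(1-|z|^2)\big\},
   && \lambda>0,
\end{align*}
where $k_\UD$ is the Poincar\'e distance. Their main result is the following.

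\medskip
\noindent\textit{The set $\mathcal D_\mu(f)$ is hyperbolically convex for all $f$, $z_0$,
$w_0$ exactly when $\mu\le0$, and $\Omega_\lambda(f)$ is hyperbolically convex for all $f$
exactly when $\lambda\ge1$. In these ranges the sets, if non-empty, are strictly
hyperbolically convex, except when $f$ is an automorphism and $\mu=0$ or $\lambda=1$,
respectively.}
\medskip

For $z_0=w_0=0$, the two families share the set
$\mathcal D_0(f)=\Omega_1(f)=\{z\colon|z|<|f(z)|\}$. Its hyperbolic convexity was
conjectured by Mej\'{\i}a and Pommerenke~\cite{MP} and proved by Solynin~\cite{Sol}. The
case $\lambda>1$ answers a question raised in 2019 by Arango, Mej\'{\i}a and Pommerenke; see
\cite[Section~1]{EG} for the history. More recently, Iancu and Nechita~\cite{IN} used the
computations of~\cite{EG} to obtain sharp bounds for the hyperbolic curvature of
$\partial\Omega_\lambda(f)$.

The only earlier proof of the full result that we know of is the one in~\cite{EG}. It has
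three stages. First, the set is seen to be starlike, with a defining function whose gradient
does not vanish on the boundary. Next, the second derivative of that function is estimated
at a boundary point along the tangent geodesic, by a separate and rather long calculation for
each family. Finally, a topological argument turns this local information into convexity.

We replace all three stages by one inequality: for every unit-speed geodesic $\gamma$ and
every $w\in\UD$,
\begin{equation}\label{EQ_main}
 u''\le u,\qquad\text{where}\quad u(t):=\cosh k_\UD\big(f(\gamma(t)),w\big).
\end{equation}
It holds at every point and in every direction, so neither the boundary nor its tangent has
to be examined. It is also linear in~$u$ and is an equality for the identity map, so it
survives subtracting $\cosh k_\UD(\gamma(t),p)$ for any $p\in\UD$. Convexity then comes from
the minimum principle in one real variable. The parameter $\mu$ needs no further
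calculation, because the triangle inequality absorbs it into the choice of~$p$.

The complex-analytic input is the same as in~\cite{EG}, namely the classical estimate
$|a_2|\le1-|a_1|^2$ for a self-map $a_1z+a_2z^2+\dots$ of~$\UD$, used after normalizing by
automorphisms. Working with the hyperbolic cosine of the distance, and with differential
inequalities such as $v''\le v$ along geodesics, is a standard device of comparison
geometry; see \textit{e.g.}~\cite{AB,AKP}. What we add is inequality~\eqref{EQ_main} for
holomorphic maps and the reduction of both theorems to it.

Section~\ref{S_prelim} contains the proof of~\eqref{EQ_main} and the minimum principle. The
sets $\Omega_\lambda(f)$ are treated in Section~\ref{S_density} and the sets
$\mathcal D_\mu(f)$ in Section~\ref{S_distance}. Section~\ref{S_remarks}, which the proofs
do not use, comments on two problems from~\cite{EG}.

\section{Preliminaries and two lemmas}\label{S_prelim}

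We use only basic facts about the metric $2|dz|/(1-|z|^2)$; see \textit{e.g.}~\cite{BM}. Its
distance function is $k_\UD(z,w)=\log\frac{1+\rho}{1-\rho}$, where
$\rho=|z-w|/|1-\overline wz|$. Thus
\begin{equation}\label{EQ_cosh}
 \cosh k_\UD(z,w)=\frac{1+\rho^2}{1-\rho^2}
 =\frac{(1+|z|^2)(1+|w|^2)-4\Re(z\overline w)}{(1-|z|^2)(1-|w|^2)}.
\end{equation}
The group $\Aut(\UD)$ of conformal automorphisms preserves $k_\UD$, and by the
Schwarz--Pick Lemma no holomorphic self-map increases it. Geodesics will always be
parametrized by arc length, so they are the curves $\gamma(t)=T(\tanh(t/2))$, $t\in\R$, with
$T\in\Aut(\UD)$. Two distinct points $z_1,z_2$ lie on exactly one geodesic, up to
parametrization. The segment $[z_1,z_2]_h$ between them consists of the points $z$ for which
$k_\UD(z_1,z)+k_\UD(z,z_2)=k_\UD(z_1,z_2)$.

\begin{definition}
A set $\Omega\subset\UD$ is \textsl{hyperbolically convex} (\textsl{h-convex}) if it
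contains the geodesic segment between any two of its points. As in~\cite{EG}, an h-convex
set is \textsl{strictly h-convex} if no geodesic contains three points of its boundary.
\end{definition}

\begin{remark}\label{RM_criterion}
Let $V\colon\UD\to\R$ be continuous. Suppose that for every geodesic $\gamma$ and all
$t_1<s<t_2$,
\begin{equation}\label{EQ_criterion}
 V(\gamma(t_1))\ge0\ \text{ and }\ V(\gamma(t_2))\ge0
 \quad\Longrightarrow\quad V(\gamma(s))>0.
\end{equation}
Then $\Omega:=\{V>0\}$, if non-empty, is a strictly h-convex domain. Indeed, it is open and
h-convex, hence connected. Since $V=0$ on $\UD\cap\partial\Omega$, three boundary points on
one geodesic would violate~\eqref{EQ_criterion}.
\end{remark}

The next lemma is the core of the paper.

\begin{lemma}\label{LM_key}
Let $f\colon\UD\to\UD$ be holomorphic, let $w\in\UD$, and let $\gamma$ be a geodesic. Set
$u(t):=\cosh k_\UD\big(f(\gamma(t)),w\big)$. Then $u''=u$ on $\R$ if $f\in\Aut(\UD)$, and
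$u''<u$ on $\R$ otherwise.
\end{lemma}

\begin{proof}
Shifting the parameter, we need only consider $t=0$. Composing $f$ with automorphisms on
both sides, and moving $w$ accordingly, we may assume that $\gamma(t)=\tanh(t/2)$ and
$f(z)=a_1z+a_2z^2+\dots$ Then $f(\gamma(t))=\frac12a_1t+\frac14a_2t^2+O(t^3)$,
and~\eqref{EQ_cosh} gives
$$
 (1-|w|^2)\,u(t)=(1+|w|^2)\big(1+\tfrac12|a_1|^2t^2\big)
   -2\Re(a_1\overline w)\,t-\Re(a_2\overline w)\,t^2+O(t^3).
$$
Therefore
\begin{equation}\label{EQ_defect}
 (1-|w|^2)\big(u(0)-u''(0)\big)=(1+|w|^2)(1-|a_1|^2)+2\Re(a_2\overline w).
\end{equation}
If $f\in\Aut(\UD)$, then $|a_1|=1$ and $a_2=0$, so the right-hand side vanishes. Otherwise
$f(z)/z$ maps $\UD$ into $\UD$ by the Schwarz Lemma. Hence $|a_1|<1$, and the Schwarz--Pick
inequality for $f(z)/z$ at the origin reads $|a_2|\le1-|a_1|^2$. The right-hand side
of~\eqref{EQ_defect} is then at least $(1-|w|)^2(1-|a_1|^2)>0$.
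\end{proof}

We combine it with a familiar minimum principle.

\begin{lemma}\label{LM_min}
Let $v\in C^2(\R)$ satisfy either $v''<v$ on $\R$ or $v''=v$ on $\R$. If $t_1<t_2$ and
$v(t_1),v(t_2)\ge0$, then $v>0$ on $(t_1,t_2)$, unless $v\equiv0$ on $\R$.
\end{lemma}

\begin{proof}
Let $v''<v$. If $v\le0$ somewhere in $(t_1,t_2)$, then the minimum of $v$ over $[t_1,t_2]$
is non-positive and is attained at an interior point. There $0\le v''<v\le0$, which is
absurd. If $v''=v$, the claim follows from the formula
\[
 v(t)\sinh(t_2-t_1)=v(t_1)\sinh(t_2-t)+v(t_2)\sinh(t-t_1),\qquad t\in\R.\qedhere
\]
\end{proof}

\section{Level sets associated with the hyperbolic density}\label{S_density}

We begin with \cite[Theorem~3.1]{EG}.

\begin{theorem}\label{TH_density}
Let $f\colon\UD\to\UD$ be holomorphic. Suppose either that $\lambda>1$, or that $\lambda=1$,
$f(0)\neq0$ and $f\notin\Aut(\UD)$. Then $\Omega_\lambda(f)$ contains the origin and is a
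strictly h-convex domain.
\end{theorem}

When $\lambda=1$ and $f(0)=0$, the set is empty by the Schwarz Lemma. When $\lambda=1$ and
$f$ is an automorphism with $f(0)\neq0$, it is the hyperbolic half-plane of points closer to
$0$ than to $f^{-1}(0)$, which is h-convex but not strictly so. For $\lambda<1$,
automorphisms give counterexamples, as noted in \cite[Example~3.2]{EG}.

\begin{example}
Let $0<\lambda<1$, $b:=\sqrt{1-\lambda}$ and $f(z):=(z-b)/(1-bz)$. Then
$1-|f(z)|^2=\lambda(1-|z|^2)/|1-bz|^2$, so
$\Omega_\lambda(f)=\{z\in\UD\colon|1-bz|>1\}$. This set contains $\pm i/2$ but not~$0$, and
hence it is not h-convex.
\end{example}

\begin{proof}[Proof of Theorem~\ref{TH_density}]
The origin belongs to $\Omega_\lambda(f)$ because $1-|f(0)|^2<\lambda$. We have
$\Omega_\lambda(f)=\{V>0\}$, where, by~\eqref{EQ_cosh},
$$
 V(z):=\frac{2\lambda}{1-|f(z)|^2}-\frac{2}{1-|z|^2}
      =\lambda\cosh k_\UD(f(z),0)-\cosh k_\UD(z,0)+\lambda-1.
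$$
Given a geodesic $\gamma$, put $v:=V\circ\gamma$ and $u:=\cosh k_\UD(f\circ\gamma,0)$.
Lemma~\ref{LM_key}, applied to the identity map and to~$f$, yields
$$
 v-v''=\lambda(u-u'')+(\lambda-1)>0,
$$
since both summands are non-negative and, by hypothesis, at least one is positive. In
particular $v\not\equiv0$, so Lemma~\ref{LM_min} gives~\eqref{EQ_criterion}.
\end{proof}

\section{Level sets associated with the hyperbolic distance}\label{S_distance}

The following statement comprises \cite[Theorem~4.1]{EG}, which is the case $\mu<0$, and
Solynin's theorem~\cite{Sol}, which is the case $\mu=0$.

\begin{theorem}\label{TH_distance}
Let $f\colon\UD\to\UD$ be holomorphic, let $z_0,w_0\in\UD$, and let $\mu\le0$. If
$\mathcal D_\mu(f)$ is non-empty, then it is an h-convex domain containing~$z_0$. It is
strictly h-convex unless $\mu=0$ and $f\in\Aut(\UD)$.
\end{theorem}

No positive $\mu$ is admissible. The example below is \cite[Example~4.2]{EG} in a different
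normalization.

\begin{example}
Let $\mu>0$, $f(z):=z$, $z_0:=0$ and $w_0:=\tanh(\mu/2)$. By the triangle inequality,
$k_\UD(z,0)-k_\UD(z,w_0)\le\mu$, with equality exactly for $z\in[w_0,1)$. Thus
$\mathcal D_\mu(f)$ is the slit disk $\UD\setminus[w_0,1)$, which is not h-convex.
\end{example}

\begin{proof}[Proof of Theorem~\ref{TH_distance}]
Put $c:=-\mu\ge0$, so that $\mathcal D_\mu(f)=\{V>0\}$ with
$$
 V(z):=k_\UD(f(z),w_0)-k_\UD(z,z_0)-c.
$$
The triangle inequality and the Schwarz--Pick Lemma give
$k_\UD(f(z),w_0)\le k_\UD(z,z_0)+k_\UD(f(z_0),w_0)$, that is, $V(z)\le V(z_0)$. Since
$\mathcal D_\mu(f)$ is non-empty, $V(z_0)>0$.

To check~\eqref{EQ_criterion}, take a geodesic $\gamma$ and $t_1<s<t_2$. Write
$z_j:=\gamma(t_j)$ and $\zeta:=\gamma(s)$, and assume that $V(z_1),V(z_2)\ge0$. Prolong the
segment $[\zeta,z_0]_h$ beyond $z_0$ by the length~$c$, in any direction if $\zeta=z_0$. The
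new endpoint $p$ satisfies
\begin{equation}\label{EQ_p}
 k_\UD(z_0,p)=c\qquad\text{and}\qquad k_\UD(\zeta,p)=k_\UD(\zeta,z_0)+c.
\end{equation}
Consider the function
$$
 v(t):=\cosh k_\UD\big(f(\gamma(t)),w_0\big)-\cosh k_\UD\big(\gamma(t),p\big).
$$
By Lemma~\ref{LM_key}, $v''=v$ if $f\in\Aut(\UD)$, and $v''<v$ otherwise. Moreover,
$v(t_1),v(t_2)\ge0$, because
\begin{equation}\label{EQ_chain}
 k_\UD(z_j,p)\le k_\UD(z_j,z_0)+c\le k_\UD(f(z_j),w_0),\qquad j=1,2.
\end{equation}
Unless $v\equiv0$, Lemma~\ref{LM_min} gives $v(s)>0$. By~\eqref{EQ_p}, this is the required
inequality $V(\zeta)>0$.

Suppose now that $v\equiv0$. Then $f\in\Aut(\UD)$, and equality holds
throughout~\eqref{EQ_chain}. Hence $z_0\in[z_j,p]_h$ and $V(z_j)=0$ for $j=1,2$. If $c>0$,
then $p\neq z_0$, and the geodesic through these two points contains both $z_1$ and~$z_2$.
So $\gamma$ passes through~$z_0$, and the vanishing of $v$ there means that
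$k_\UD(f(z_0),w_0)=c$. This contradicts $V(z_0)>0$.

Consequently, \eqref{EQ_criterion} can fail only if $\mu=0$, $f\in\Aut(\UD)$ and
$V(z_1)=V(z_2)=0$. The last condition is impossible for $z_1,z_2\in\mathcal D_\mu(f)$, so
this open set is always an h-convex domain. The assertion on strictness follows from
Remark~\ref{RM_criterion}.
\end{proof}

\section{Concluding remarks}\label{S_remarks}

Problem~5.1 in~\cite{EG} asks for a proof of the h-convexity of $\mathcal D_\mu(f)$ in terms
of hyperbolic geometry. Coordinates enter our proof of Theorem~\ref{TH_distance} only through
Lemma~\ref{LM_key}, and that lemma has an intrinsic reading. The numbers $|a_1|$ and $|a_2|$
in its proof are the hyperbolic lengths of the velocity $\Gamma'$ and of the covariant
acceleration $\nabla_t\Gamma'$ of the curve $\Gamma:=f\circ\gamma$. The coefficient estimate
thus says that the holomorphic image of a geodesic obeys
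$$
 \|\Gamma'\|^2+\|\nabla_t\Gamma'\|\le1.
$$
The Hessian of $H:=\cosh k_\UD(\cdot,w)$ is $H$ times the metric, and
$\|\nabla H\|=\sinh k_\UD(\cdot,w)<H$. Hence $u=H\circ\Gamma$ satisfies
$$
 u''=u\,\|\Gamma'\|^2+\langle\nabla H,\nabla_t\Gamma'\rangle\le u.
$$

Problem~5.4 in~\cite{EG} concerns the strictly increasing functions $\Phi$ for which
$$
 \mathcal D_{\Phi,\mu}(f):=
 \big\{z\in\UD\colon\Phi\big(k_\UD(z,0)\big)-\Phi\big(k_\UD(f(z),0)\big)<\mu\big\}
$$
is h-convex for every~$f$. The two theorems above correspond to $\Phi(x)=\log\cosh(x/2)$
with $\mu\ge0$ and to $\Phi(x)=x$ with $\mu\le0$. Efraimidis and Gumenyuk ask whether any
function other than multiples of these works for a whole interval of values of~$\mu$. In
fact, \textit{$\Phi(x)=\log\cosh x$ works for every $\mu\in\R$.} For this choice,
$\mathcal D_{\Phi,\mu}(f)=\{V>0\}$ with
$$
 V(z):=e^\mu\cosh k_\UD(f(z),0)-\cosh k_\UD(z,0).
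$$
By Lemmas~\ref{LM_key} and~\ref{LM_min}, if $V$ is positive at two points, then it is
positive on the geodesic segment between them.

\begin{thebibliography}{9}

\bibitem{AB}
S.~B.~Alexander and R.~L.~Bishop,
\textit{A cone splitting theorem for Alexandrov spaces},
Pacific J. Math. \textbf{218} (2005), no.~1, 1--15.

\bibitem{AKP}
S.~Alexander, V.~Kapovitch and A.~Petrunin,
\textit{Alexandrov geometry: foundations}, arXiv:1903.08539.

\bibitem{BM}
A.~F.~Beardon and D.~Minda,
\textit{The hyperbolic metric and geometric function theory},
in: Quasiconformal Mappings and their Applications, Narosa, New Delhi, 2007, 9--56.

\bibitem{EG}
I.~Efraimidis and P.~Gumenyuk,
\textit{Hyperbolic convexity of holomorphic level sets},
Rev. Mat. Iberoam. \textbf{42} (2026), no.~2, 647--664.
Statement numbers refer to arXiv:2411.10222.

\bibitem{IN}
M.~Iancu and V.-O.~Nechita,
\textit{Hyperbolic curvature of holomorphic level curves}, arXiv:2511.00227.

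\bibitem{MP}
D.~Mej\'{\i}a and Ch.~Pommerenke,
\textit{The analytic fixed point function in the disk},
Comput. Methods Funct. Theory \textbf{5} (2005), 275--299.

\bibitem{Sol}
A.~Yu.~Solynin,
\textit{Hyperbolic convexity and the analytic fixed point function},
Proc. Amer. Math. Soc. \textbf{135} (2007), 1181--1186.

\end{thebibliography}

\end{document}
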